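\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,hyperref,geometry}
\title[A short proof of the Kipnis--Varadhan theorem]{A short proof of the
  Kipnis--Varadhan theorem and of its non-reversible version}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dD}{\mathbb{D}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dL}{\mathbb{L}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\DP}[1]{\langle #1\rangle}
\newcommand{\NRM}[1]{\| #1\|}

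\begin{document}

\begin{abstract}
  We give a short proof of the Kipnis--Varadhan functional central limit
  theorem, in the form stated by Cattiaux, Chafa\"{\i} and Guillin, and of
  their non-reversible version for strongly mixing processes. It uses no limit
  theorem for martingales or mixing sequences, no spectral theory and no
  stochastic calculus. The Gaussian law comes from one second order expansion,
  whose error only has to be small in $\dL^1$. In the non-reversible case, a
  truncation argument also gives the existence of the asymptotic variance and
  the functional form of the theorem.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

Let ${(X_t)}_{t\geq0}$ be an ergodic Markov process with generator $L$, started
from its invariant probability measure $\mu$. To a centered $f\in\dL^2(\mu)$ we
associate the additive functional
\[
S_t=S_t(f):=\int_0^t\!f(X_s)\,ds .
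\]
We say that $f$ satisfies the \emph{functional central limit theorem} with
variance $\sigma^2\in[0,\infty)$ if, for all $0<t_1<\cdots<t_n$,
\begin{equation}\label{eq:FCLT}\tag{FCLT}
  \frac{\Var(S_t)}{t}\underset{t\to\infty}{\longrightarrow}\sigma^2
  \quad\text{and}\quad
  \big(\ep S_{t_1/\ep^2},\ldots,\ep S_{t_n/\ep^2}\big)
  \overset{\text{law}}{\underset{\ep\to0}{\longrightarrow}}
  \sigma\,(B_{t_1},\ldots,B_{t_n}),
\end{equation}
where $B$ is a standard Brownian motion. As in the paper of Cattiaux,
Chafa\"{\i} and Guillin \cite{CCG}, this concerns finite dimensional laws, and
tightness on path space is not part of the statement.\footnote{We use the
  numbering of the April 2011 arXiv version of \cite{CCG}. In the display
  (FCLT) of that version the $j$-th coordinate is divided by $s_{t_j/\ep}$. The
  Brownian limit and the proofs require the common divisor $s_{1/\ep}$, and we
  read it so.}

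That paper proves two theorems of Kipnis--Varadhan type. The first
\cite[Theorem 3.13]{CCG}, due to Kipnis and Varadhan \cite{KV}, says that for a
reversible process \eqref{eq:FCLT} holds whenever the asymptotic variance is
finite. The proof in \cite{CCG} builds a limiting martingale by stochastic
calculus and applies Rebolledo's theorem. The second \cite[Theorem 4.18]{CCG}
concerns strongly mixing processes which need not be reversible. It says that
$S_t/\sqrt{\Var(S_t)}$ is asymptotically standard Gaussian if $f$ satisfies the
$H_{-1}$ condition \eqref{eq:H} below and $\liminf\Var(S_t)/t>0$. Its proof
combines the symmetrized semigroup, a forward-backward martingale
decomposition, the Burkholder--Davis--Gundy inequalities in Orlicz spaces, and
Denker's limit theorem for mixing sequences.

We prove both theorems from the Markov property, the basic facts on contraction
semigroups in a Hilbert space, and L\'evy's continuity theorem. The idea is as
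follows. The characteristic function of $\eta S_t$ is governed by the operator
$L+i\eta f$. If $f=-Lg$ and $a=\int\!fg\,d\mu$, then for any $w$ in the domain
of $L$,
\[
(L+i\eta f+a\eta^2)(1+i\eta g+\eta^2w)=\eta^2\,(Lw-fg+a)+O(\eta^3).
\]
At equilibrium only the $\dL^1(\mu)$ norm of the right hand side matters, and
ergodicity lets us make $Lw-fg+a$ as small as we like in this norm. This gives
\eqref{eq:FCLT} on the range of $L$. In each of the two theorems it then
remains to approximate $f$ by elements of this range.

Several ingredients are classical. The limit theorem on the range of $L$ is due
to Gordin and Lif\v{s}ic \cite{GL} for chains and to Bhattacharya \cite{Bha} in
continuous time; both rely on the martingale central limit theorem. Extending a
limit theorem by approximation in variance goes back to Gordin \cite{Gor}, see
also \cite{ZW}. The reduction of the Kipnis--Varadhan theorem to Bhattacharya's
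is the subject of a recent note of Waymire \cite{Way}, and the monograph
\cite{KLO} presents the usual proof by resolvents and martingales. The
expansion above is the perturbed test function method of Kurtz \cite{Kur} and
of Papanicolaou, Stroock and Varadhan \cite{PSV}. Our point in the reversible
case is that this method needs no regularity at all at equilibrium, so that it
can replace the whole martingale part of the proof.

In the non-reversible case we verify a resolvent condition introduced by T\'oth
\cite{Tot}, which is usually derived from a sector condition \cite{HTV,KLO}. We
have not found in the literature that it follows from the $H_{-1}$ condition
and strong mixing alone. The closest results we know are in discrete time and
give a central limit theorem as soon as $\Var(S_n)/n$ is bounded: see Chen
\cite{Che} and Brown, Rosenthal and Zhou \cite{BRZ} for irreducible aperiodic
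chains, where tightness of $S_n/\sqrt n$ suffices, and Peligrad \cite{Pel} for
chains with trivial two-sided tail. None of the results mentioned in this
introduction is used in the proofs.

\textbf{Outline.} Section \ref{se:frame} fixes the notation and contains two
elementary lemmas. Section \ref{se:poisson} treats the range of $L$ and deduces
the Kipnis--Varadhan theorem (Theorem \ref{th:KV}). Section \ref{se:nonrev}
proves the non-reversible version (Theorem \ref{th:nonrev}).

\section{The framework}\label{se:frame}

Throughout, ${(X_t)}_{t\geq0}$ is a time-homogeneous Markov process on a
measurable space, progressively measurable for its filtration $(\cF_t)$, and
$X_0$ has the invariant law $\mu$. We write $\DP{\cdot,\cdot}$ and
$\NRM{\cdot}$ for the scalar product and the norm of $\dL^2(\mu)$,
$\NRM{\cdot}_1$ for the norm of $\dL^1(\mu)$, and $\dL^p_0$ for the centered
functions in $\dL^p(\mu)$. We assume that the transition semigroup $(P_t)$ is
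strongly continuous on $\dL^2(\mu)$, and \emph{ergodic}: the only functions of
$\dL^2(\mu)$ fixed by every $P_t$ are the constants. The diffusions of
\cite{CCG} satisfy these assumptions.

Let $\dD(L)$ be the domain of the generator $L$ in $\dL^2(\mu)$. For
$g\in\dD(L)$ and $k\in\dL^2(\mu)$,
\begin{equation}\label{eq:semi}
  P_tg-g=\int_0^t\!P_sLg\,ds
  \quad\text{and}\quad
  P_tk-k=L\int_0^t\!P_sk\,ds .
\end{equation}
Expanding the square and using stationarity, we also have
\begin{equation}\label{eq:var}
  \dE\big[S_t(k)^2\big]
  =2\int_0^t\!\!\int_0^s\!\DP{k,P_rk}\,dr\,ds
  =2\int_0^t\!(t-s)\DP{k,P_sk}\,ds .
\end{equation}

\begin{lemma}[Range of the generator]\label{le:range}
  The range of $L$ is dense in $\dL^2_0$, hence in $\dL^1_0$. Moreover
  $\frac1t\int_0^tP_sk\,ds\to0$ in $\dL^2(\mu)$ as $t\to\infty$, for every
  $k\in\dL^2_0$.
\end{lemma}

\begin{proof}
  The range lies in $\dL^2_0$ because $\mu$ is invariant. If $u$ is orthogonal
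  to it, then $\DP{u,P_tu-u}=0$ by \eqref{eq:semi}. Hence
  $\NRM{P_tu-u}^2=\NRM{P_tu}^2-\NRM{u}^2\leq0$, and $u$ is constant. The last
  assertion holds on the range of $L$ by \eqref{eq:semi}, and extends by
  density.
\end{proof}

In the next lemma, functions and processes may take complex values.

\begin{lemma}[Product rule]\label{le:product}
  Let $k\in\dL^2(\mu)$, and let $Z$ be a bounded adapted process such that
  $Z_t=Z_u+\int_u^tZ_r\,k(X_r)\,dr$ for $t\in[u,v]$. Then for every
  $F\in\dD(L)$,
  \[
  \dE[Z_vF(X_v)]-\dE[Z_uF(X_u)]=\int_u^v\!\dE\big[Z_s\,(LF+kF)(X_s)\big]\,ds .
  \]
\end{lemma}

\begin{proof}
  If $r\leq v$ and $Y\in\dL^2(\dP)$ is $\cF_r$-measurable, the Markov property
  and \eqref{eq:semi} give
  \[
  \dE[YF(X_v)]=\dE[YF(X_r)]+\int_r^v\!\dE[Y\,LF(X_s)]\,ds .
  \]
  Take $Y=Z_r\,k(X_r)$, integrate over $r\in[u,v]$, add the identity for $r=u$
  and $Y=Z_u$, and apply Fubini's theorem.
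\end{proof}

\section{Poisson equation and characteristic functions}\label{se:poisson}

We begin with the case where the Poisson equation has a solution.

\begin{proposition}[FCLT on the range of $L$]\label{pr:range}
  If $f=-Lg$ with $g\in\dD(L)$, then \eqref{eq:FCLT} holds with
  $\sigma^2=2\DP{f,g}$.
\end{proposition}

\begin{proof}
  Set $a:=\DP{f,g}$. We may assume that $g$ is centered. By \eqref{eq:semi},
  \eqref{eq:var} and Lemma \ref{le:range},
  \[
  \frac{\Var(S_t)}{t}=\frac2t\int_0^t\!\DP{f,g-P_sg}\,ds\longrightarrow 2a ,
  \]
  and in particular $a\geq0$.

  Fix $0=t_0<t_1<\cdots<t_n$ and $\theta_1,\ldots,\theta_n\in\dR$. Set
  $T_j:=t_j/\ep^2$ and $q:=\sum_j\theta_j^2(t_j-t_{j-1})$. Let
  $\eta_s:=\ep\theta_j$ for $s\in[T_{j-1},T_j)$, and define
  \[
  Z_t:=\exp\int_0^t\!\big(i\eta_sf(X_s)+a\eta_s^2\big)\,ds,
  \qquad 0\leq t\leq T_n .
  \]
  Then $|Z_t|\leq e^{aq}$ and
  $Z_{T_n}=e^{aq}\exp\big(i\sum_j\theta_j\,\ep(S_{T_j}-S_{T_{j-1}})\big)$.
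  Since $e^{-aq}$ is the joint characteristic function of the increments of
  $\sqrt{2a}\,B$, it suffices by L\'evy's theorem to show that
  $\dE Z_{T_n}\to1$ as $\ep\to0$.

  Fix $w\in\dD(L)$. For a given $j$, write $\eta:=\ep\theta_j$,
  $k:=i\eta f+a\eta^2$ and $F:=1+i\eta g+\eta^2w$. Since $Lg+f=0$,
  \begin{equation}\label{eq:key}
    LF+kF=\eta^2(Lw-fg+a)+i\eta^3(fw+ag)+a\eta^4w ,
  \end{equation}
  and every term is in $\dL^1(\mu)$. Apply Lemma \ref{le:product} on
  $[T_{j-1},T_j]$. As each $X_s$ has law $\mu$ and $\NRM{F-1}_1=O(\ep)$, we get
  \[
  \big|\dE Z_{T_j}-\dE Z_{T_{j-1}}\big|
  \leq e^{aq}\,\theta_j^2(t_j-t_{j-1})\,\NRM{Lw-fg+a}_1+O(\ep).
  \]
  Summing over $j$ gives
  \[
  \limsup_{\ep\to0}\big|\dE Z_{T_n}-1\big|\leq q\,e^{aq}\,\NRM{Lw-(fg-a)}_1 .
  \]
  Since $fg-a\in\dL^1_0$, the infimum over $w$ of the right hand side is $0$ by
  Lemma \ref{le:range}.
\end{proof}

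An approximate solution is enough, if the error is measured by
\[
N(k):=\limsup_{t\to\infty}\Big(\frac1t\,\dE\big[S_t(k)^2\big]\Big)^{1/2}.
\]

\begin{corollary}[FCLT via approximate solutions]\label{co:approx}
  If $f\in\dL^2_0$ and $\inf_{g\in\dD(L)}N(f+Lg)=0$, then \eqref{eq:FCLT} holds
  for some $\sigma\geq0$.
\end{corollary}

\begin{proof}
  Given $\delta>0$, choose $g$ with $N(f+Lg)\leq\delta$, and let $\sigma_g^2$
  be the variance given by Proposition \ref{pr:range} for $-Lg$. We have
  $S_t(f)=S_t(-Lg)+S_t(f+Lg)$. By the triangle inequality, the upper and lower
  limits of $(\Var(S_t(f))/t)^{1/2}$ are within $\delta$ of $\sigma_g$. As
  $\delta$ is arbitrary, they have a common value $\sigma$, and
  $|\sigma-\sigma_g|\leq\delta$. Moreover, since $|e^{ix}-e^{iy}|\leq|x-y|$,
  \[
  \limsup_{\ep\to0}
  \Big|\dE\,e^{i\sum_j\theta_j\ep S_{t_j/\ep^2}(f)}
  -\dE\,e^{i\sigma_g\sum_j\theta_jB_{t_j}}\Big|
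  \leq\delta\sum_j|\theta_j|\sqrt{t_j}.
  \]
  Let $\delta\to0$.
\end{proof}

\subsection{The reversible case}

The following is \cite[Theorem 3.13]{CCG}. We approximate the solution of the
Poisson equation by the same truncated integral as in \cite{CCG}.

\begin{theorem}[Kipnis--Varadhan]\label{th:KV}
  Suppose that every $P_t$ is self-adjoint. If $0\neq f\in\dL^2_0$ and
  \[
  V:=\int_0^\infty\!\NRM{P_sf}^2\,ds<\infty,
  \]
  then \eqref{eq:FCLT} holds with $\sigma^2=4V>0$. In particular
  $\Var(S_t)\sim4tV$.
\end{theorem}

\begin{proof}
  For $k\in\dL^2(\mu)$ we have $\DP{k,P_sk}=\NRM{P_{s/2}k}^2$, so that
  $N(k)^2=4\int_0^\infty\NRM{P_sk}^2ds$ by \eqref{eq:var} and monotone
  convergence. For $g:=\int_0^TP_sf\,ds$ we have $f+Lg=P_Tf$ by
  \eqref{eq:semi}, whence
  \[
  N(f+Lg)^2=4\int_T^\infty\!\NRM{P_sf}^2\,ds
  \underset{T\to\infty}{\longrightarrow}0 .
  \]
  Corollary \ref{co:approx} applies, and $\sigma^2=N(f)^2=4V$. Finally $V>0$
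  because $P_sf\to f\neq0$ as $s\to0$.
\end{proof}

\begin{remark}[Comparison with the martingale proofs]
  The shortest earlier route that we know goes through the theorem of
  \cite{GL,Bha}. It has four steps, even for finite dimensional laws:
  \begin{enumerate}
  \item form the Dynkin martingale of $g$ and compute its variance;
  \item show that its increments are ergodic and apply the ergodic theorem to
    their squares;
  \item apply the martingale central limit theorem, whose proof needs a
    Lindeberg truncation and an expansion of characteristic functions;
  \item approximate $f$ by the range of $L$.
  \end{enumerate}
  We keep the last step. The first three are replaced by the identity
  \eqref{eq:key} and the two lemmas of Section \ref{se:frame}. No truncation
  is needed because $t\mapsto S_t$ is absolutely continuous and $|Z_t|$ is
  deterministic.
\end{remark}

\section{The non-reversible case}\label{se:nonrev}

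For $g\in\dD(L)$ let $\cE(g):=-\DP{g,Lg}$. This quadratic form is non-negative
because the $P_t$ are contractions; it is half of the one in \cite{CCG}. The
$H_{-1}$ condition on $f$ is that, for some constant $c\geq0$,
\begin{equation}\label{eq:H}
  \DP{f,g}^2\leq c^2\,\cE(g)\quad\text{for all }g\in\dD(L).
\end{equation}
By continuity it is enough to have this on a core of $L$. From strong mixing we
use only that
\[
\alpha(r):=\sup_{t\geq r}\,\sup_{A,B}
\big|\dP(X_0\in A,\,X_t\in B)-\mu(A)\mu(B)\big|
\underset{r\to\infty}{\longrightarrow}0 .
\]

\begin{theorem}[FCLT via the $H_{-1}$ condition and mixing]\label{th:nonrev}
  Suppose that the process is strongly mixing and that $f\in\dL^2_0$ satisfies
  \eqref{eq:H}. Then \eqref{eq:FCLT} holds for some $\sigma\geq0$.

  In particular, if $\liminf_{t\to\infty}\Var(S_t)/t>0$, then $\Var(S_t)/t$ has
  a limit in $(0,\infty)$ and $S_t/\sqrt{\Var(S_t)}$ converges in law to
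  $\cN(0,1)$.
\end{theorem}

The second assertion contains the limit theorem and the two-sided variance
bound of \cite[Theorem 4.18]{CCG}. The assumption made there that
$\frac12(L+L^*)$ generates an ergodic Markov semigroup is not needed.

\subsection{A truncation lemma}

The following lemma takes the place of reversibility. Testing an equation
against truncations of its solution is a standard device for elliptic
equations, see \cite{BM,Zhi}. Step 2 is of the same kind as Aida's derivation
of a weak spectral gap from uniform positivity \cite{Aid}.

\begin{lemma}[Truncation]\label{le:trunc}
  Under the assumptions of Theorem \ref{th:nonrev}, let $g_n\in\dD(L)$ be such
  that $\sup_n\cE(g_n)<\infty$ and $\NRM{f+Lg_n}\to0$. Then
  $\limsup_n\DP{f+Lg_n,g_n}\leq0$.
\end{lemma}

\begin{proof}
  \emph{Step 1: $f$ is a divergence.} Let $\tau$ be an exponential variable of
  mean $1$, independent of the process, and set $\nabla F:=F(X_\tau)-F(X_0)$.
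  Every $F\in\dL^2(\mu)$ can be written $F=g-Lg$ with
  $g=\int_0^\infty e^{-s}P_sF\,ds\in\dD(L)$, and then
  \begin{equation}\label{eq:grad}
    \tfrac12\,\dE\big[(\nabla F)^2\big]=\DP{F,F-g}=\cE(g)+\NRM{Lg}^2 .
  \end{equation}
  By \eqref{eq:H}, $|\DP{f,F}|\leq c\,\cE(g)^{1/2}+\NRM{f}\,\NRM{Lg}$. Thus
  $\nabla F\mapsto\DP{f,F}$ is a well defined bounded linear form on a subspace
  of $\dL^2(\dP)$. The Riesz theorem provides $H\in\dL^2(\dP)$ such that
  \begin{equation}\label{eq:div}
    \DP{f,F}=\dE[H\,\nabla F]\quad\text{for all }F\in\dL^2(\mu).
  \end{equation}

  \emph{Step 2: the $g_n$ are tight up to constants.} Since $f$ and $Lg_n$ are
  centered, adding a constant to $g_n$ changes nothing in the statement. We may
  therefore assume that $0$ is a median of $g_n$. The sequence $Lg_n$ is
  bounded in $\dL^2(\mu)$, so \eqref{eq:grad} for $F=g_n-Lg_n$ and the triangle
  inequality show that $M:=\sup_n\dE[(\nabla g_n)^2]$ is finite. For $K,r>0$,
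  \begin{align*}
    \frac{M}{K^2}\geq\dP(|\nabla g_n|>K)
    &\geq\dP\big(g_n(X_0)>K,\ g_n(X_\tau)\leq0\big)
    +\dP\big(g_n(X_0)<-K,\ g_n(X_\tau)\geq0\big)\\
    &\geq e^{-r}\Big(\tfrac12\,\mu(|g_n|>K)-2\alpha(r)\Big),
  \end{align*}
  where in the last line we kept only the event $\{\tau\geq r\}$. Letting
  $K\to\infty$ and then $r\to\infty$, we obtain
  \begin{equation}\label{eq:tight}
    \lim_{K\to\infty}\sup_n\mu(|g_n|>K)=0 .
  \end{equation}

  \emph{Step 3: truncation.} Let $\Phi(x):=\frac12\max(|x|-K,0)^2$ and
  $u_n:=\Phi'(g_n)$, so that $|g_n-u_n|\leq K$. By convexity and stationarity,
  \[
  \DP{P_tg_n-g_n,u_n}
  =\dE\big[\Phi'(g_n(X_0))\,(g_n(X_t)-g_n(X_0))\big]
  \leq\dE\big[\Phi(g_n(X_t))-\Phi(g_n(X_0))\big]=0 .
  \]
  Dividing by $t$ and letting $t\to0$ gives $\DP{Lg_n,u_n}\leq0$. Next, $\Phi'$
  is $1$-Lipschitz and vanishes on $[-K,K]$. Hence
  $|\nabla u_n|\leq|\nabla g_n|\,\mathbf{1}_{A_n}$, where
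  $A_n:=\{|g_n(X_0)|>K\}\cup\{|g_n(X_\tau)|>K\}$. With \eqref{eq:div} this
  yields
  \begin{align*}
    \DP{f+Lg_n,g_n}&=\DP{f+Lg_n,g_n-u_n}+\DP{Lg_n,u_n}+\DP{f,u_n}\\
    &\leq K\,\NRM{f+Lg_n}+\big(M\,\dE[H^2\mathbf{1}_{A_n}]\big)^{1/2}.
  \end{align*}
  For fixed $K$, the first term tends to $0$ as $n\to\infty$. The second tends
  to $0$ as $K\to\infty$, uniformly in $n$, by \eqref{eq:tight} and the bound
  $\dP(A_n)\leq2\mu(|g_n|>K)$.
\end{proof}

\subsection{Approximate solutions via the resolvent}

For $\la>0$ let $R_\la:=(\la-L)^{-1}=\int_0^\infty e^{-\la s}P_s\,ds$.

\begin{proof}[Proof of Theorem \ref{th:nonrev}]
  We first bound $N$ by the resolvent. Let $k\in\dL^2(\mu)$ and
  $v(t):=\dE[S_t(k)^2]$. By stationarity, $v(t)\leq2v(s)+2v(t-s)$ for
  $0\leq s\leq t$. Averaging over $s$ and using \eqref{eq:var},
  \begin{equation}\label{eq:abel}
    \frac{v(t)}{t}\leq\frac4{t^2}\int_0^t\!v(s)\,ds
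    \leq\frac{4e}{t^2}\int_0^\infty\!e^{-s/t}v(s)\,ds=8e\,\DP{k,R_{1/t}k}.
  \end{equation}

  Now let $g_\la:=R_\la f$, so that $f+Lg_\la=\la g_\la$. By \eqref{eq:H},
  \[
  \la\NRM{g_\la}^2+\cE(g_\la)=\DP{f,g_\la}\leq c\,\cE(g_\la)^{1/2}.
  \]
  Hence $\cE(g_\la)\leq c^2$ and $\NRM{\la g_\la}\leq c\sqrt\la$. The midpoint
  $g:=\frac12(g_\la+g_\nu)$ therefore satisfies $\cE(g)\leq c^2$, and
  $\NRM{f+Lg}\to0$ as $\la,\nu\to0$. Moreover
  \[
  4\DP{f+Lg,g}=\DP{\la g_\la+\nu g_\nu,\,g_\la+g_\nu}
  \geq(\la+\nu)\DP{g_\la,g_\nu}.
  \]
  Lemma \ref{le:trunc}, applied along arbitrary sequences $\la_n,\nu_n\to0$,
  gives T\'oth's condition in the form
  \[
  \limsup_{\la,\nu\to0}\,(\la+\nu)\DP{g_\la,g_\nu}\leq0 .
  \]
  Given $\delta>0$, we can thus fix $\la$ such that
  $(\la+\nu)\DP{g_\la,g_\nu}\leq\delta$ for all $0<\nu<\la$. For such $\nu$ and
  $k:=f+Lg_\la=\la g_\la$, the resolvent identity
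  $(\la-\nu)R_\nu g_\la=g_\nu-g_\la$ gives
  \[
  \DP{k,R_\nu k}=\frac{\la^2}{\la-\nu}\Big(\DP{g_\la,g_\nu}-\NRM{g_\la}^2\Big)
  \leq\frac{\la^2\,\delta}{\la^2-\nu^2}.
  \]
  Taking $\nu=1/t\to0$ in \eqref{eq:abel}, we find
  $N(f+Lg_\la)^2\leq8e\delta$. Corollary \ref{co:approx} now gives
  \eqref{eq:FCLT}. Under the additional assumption we have $\sigma>0$, and the
  second assertion follows.
\end{proof}

\begin{remark}[Irreducibility instead of mixing]
  Mixing was used only for \eqref{eq:tight}. Suppose instead that $\mu(B)>0$
  implies $\int_0^\infty e^{-s}P_s(x,B)\,ds>0$ for every $x$. Then
  $\mu\otimes\mu$ is absolutely continuous with respect to the law of
  $(X_0,X_\tau)$. The set $\{(x,y):|g_n(y)-g_n(x)|>K\}$ has mass at most
  $M/K^2$ under this law, and at least $\frac12\mu(|g_n|>K)$ under
  $\mu\otimes\mu$. So \eqref{eq:tight} and Theorem \ref{th:nonrev} remain true.
\end{remark}

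\begin{remark}[Positivity of the variance]
  The statement of \cite[Theorem 4.18]{CCG} mentions two criteria for the
  assumption $\liminf\Var(S_t)/t>0$. The first is
  $V_-:=\liminf_{t\to\infty}\int_0^t\DP{f,P_{2s}f}\,ds>0$. It is sufficient,
  since $\sigma^2\geq4V_-$ by \eqref{eq:var}, and it holds if $f\neq0$ and
  $\DP{f,P_sf}\geq0$ for all $s$. The second, called (Hpos), asks for this sign
  only for large $s$, and that is not sufficient. Indeed, with $W$ a planar
  Brownian motion, consider the linear diffusion
  \[
  dx_t=v_t\,dt,\qquad
  d\begin{pmatrix}v_t\\y_t\end{pmatrix}
  =-G\begin{pmatrix}v_t\\y_t\end{pmatrix}dt
  -\begin{pmatrix}2x_t\\0\end{pmatrix}dt+\sqrt{2G}\,dW_t,
  \qquad G=\frac12\begin{pmatrix}5&1\\1&1\end{pmatrix}.
  \]
  Its invariant law has density proportional to $e^{-x^2-(v^2+y^2)/2}$ and its
  drift matrix has characteristic polynomial $(z+1)^3$, so it is strongly
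  mixing. Here
  $\cE(g)=\int\nabla_{v,y}g\cdot G\,\nabla_{v,y}g\,d\mu$, and $f=v$ satisfies
  \eqref{eq:H} because $\DP{f,g}=\int\partial_vg\,d\mu$. Solving the linear
  equation for the mean gives
  $\DP{f,P_sf}=e^{-s}(1-\frac32s+\frac14s^2)$, which is positive for $s\geq6$.
  Yet $S_t=x_t-x_0$ has bounded variance. In particular the value $\sigma=0$
  does occur in Theorem \ref{th:nonrev}.
\end{remark}

\begin{thebibliography}{CCG12}

\bibitem[Aid98]{Aid}
S.~Aida, \emph{Uniform positivity improving property, Sobolev inequalities, and
  spectral gaps}, J. Funct. Anal. \textbf{158} (1998), 152--185.

\bibitem[Bha82]{Bha}
R.~N. Bhattacharya, \emph{On the functional central limit theorem and the law
  of the iterated logarithm for Markov processes}, Z. Wahrsch. Verw. Gebiete
\textbf{60} (1982), 185--201.

\bibitem[BM92]{BM}
L.~Boccardo and F.~Murat, \emph{Almost everywhere convergence of the gradients
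  of solutions to elliptic and parabolic equations}, Nonlinear Anal.
\textbf{19} (1992), 581--597.

\bibitem[BRZ26]{BRZ}
A.~Brown, J.~S. Rosenthal and Q.~Zhou, \emph{Markov chain CLTs: resolving open
  problems}, arXiv:2609.07819 (2026).

\bibitem[CCG12]{CCG}
P.~Cattiaux, D.~Chafa\"{\i} and A.~Guillin, \emph{Central limit theorems for
  additive functionals of ergodic Markov diffusions processes}, ALEA Lat. Am.
J. Probab. Math. Stat. \textbf{9} (2012), 337--382; arXiv:1104.2198.

\bibitem[Che99]{Che}
X.~Chen, \emph{Limit theorems for functionals of ergodic Markov chains with
  general state space}, Mem. Amer. Math. Soc. \textbf{139} (1999), no.~664.

\bibitem[GL78]{GL}
M.~I. Gordin and B.~A. Lif\v{s}ic, \emph{The central limit theorem for
  stationary Markov processes}, Dokl. Akad. Nauk SSSR \textbf{239} (1978),
766--767.

\bibitem[Gor69]{Gor}
M.~I. Gordin, \emph{The central limit theorem for stationary processes}, Dokl.
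Akad. Nauk SSSR \textbf{188} (1969), 739--741.

\bibitem[HTV12]{HTV}
I.~Horv\'ath, B.~T\'oth and B.~Vet\H{o}, \emph{Relaxed sector condition},
arXiv:1202.5915 (2012).

\bibitem[KLO12]{KLO}
T.~Komorowski, C.~Landim and S.~Olla, \emph{Fluctuations in Markov processes.
  Time symmetry and martingale approximation}, Grundlehren Math. Wiss.
\textbf{345}, Springer, 2012.

\bibitem[Kur73]{Kur}
T.~G. Kurtz, \emph{A limit theorem for perturbed operator semigroups with
  applications to random evolutions}, J. Funct. Anal. \textbf{12} (1973),
55--67.

\bibitem[KV86]{KV}
C.~Kipnis and S.~R.~S. Varadhan, \emph{Central limit theorem for additive
  functionals of reversible Markov processes and applications to simple
  exclusions}, Comm. Math. Phys. \textbf{104} (1986), 1--19.

\bibitem[Pel22]{Pel}
M.~Peligrad, \emph{On the CLT for stationary Markov chains with trivial tail
  sigma field}, arXiv:2208.14532 (2022).

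\bibitem[PSV77]{PSV}
G.~C. Papanicolaou, D.~Stroock and S.~R.~S. Varadhan, \emph{Martingale approach
  to some limit theorems}, Papers from the Duke Turbulence Conference, Duke
Univ. Math. Ser. III, 1977.

\bibitem[T\'ot86]{Tot}
B.~T\'oth, \emph{Persistent random walks in random environment}, Probab. Theory
Related Fields \textbf{71} (1986), 615--625.

\bibitem[Way25]{Way}
E.~C. Waymire, \emph{On central limit theorems for additive functionals of
  reversible ergodic Markov processes}, arXiv:2505.01045 (2025).

\bibitem[Zhi04]{Zhi}
V.~V. Zhikov, \emph{Remarks on the uniqueness of a solution of the Dirichlet
  problem for second-order elliptic equations with lower-order terms}, Funct.
Anal. Appl. \textbf{38} (2004), 173--183.

\bibitem[ZW08]{ZW}
O.~Zhao and M.~Woodroofe, \emph{On martingale approximations}, Ann. Appl.
Probab. \textbf{18} (2008), 1831--1847.

\end{thebibliography}

\end{document}
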